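\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\bw}{\mathrm{bw}}
\newcommand{\ocap}{\mathrm{cap}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[Band-limited signals on amenable groups]{Application of von Neumann dimension to the embedding problem of noncommutative group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

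\begin{abstract}
We study the encoding of amenable group actions by band-limited signals.
A band is an arbitrary closed invariant space of bounded signals, and its band-width is the von Neumann dimension of its summable part.
We prove that a free action with the uniform Rokhlin property and comparison embeds in every faithful band whose band-width exceeds twice its mean dimension.
For virtually nilpotent groups the marker property suffices.
In particular, a free minimal action of a lattice in a nilpotent Lie group embeds in the Paley--Wiener space of a sub-Laplacian once its mean dimension is below half the Plancherel density per fundamental domain.
The factor one half is optimal.
This answers a question of Gutman, Qiao and Tsukamoto for nilpotent groups.
In place of complex analysis the proof uses a lattice point count, which gives bounded interpolation at almost the critical density on any amenable group.
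\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Two rates decide whether a source can be sent through a channel: the rate at which the source produces real parameters, and the rate at which the channel accepts them.
For band-limited functions on $\R^k$ the second rate is the volume of the spectrum \cite{Lan}.
For a dynamical system the first is the mean dimension of Gromov \cite{Gro} and Lindenstrauss--Weiss \cite{LW}.

Gutman, Qiao and Tsukamoto \cite{GQT}, extending \cite{GT}, connected the two.
A $\Z^k$-action with the marker property embeds in the signals band-limited in a box whenever its mean dimension is less than half the volume of the box.
Their paper closes by asking about spectra other than boxes, and about noncommutative groups.
For the latter they ask which form of signal analysis is the right one, and point out that this is unknown already for nilpotent groups.

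Our answer is that the only feature of the channel that matters is a von Neumann dimension.

\subsection{Encoding into discrete signals}\label{ss:discrete}

Throughout, $\Gamma$ is a countably infinite amenable group with identity $e$.
A \textbf{system} is a continuous action of $\Gamma$ on a nonempty compact metric space $(X,d)$.
The group acts on sequences by $(\gamma v)(g)=v(g\gamma)$.
A continuous $f:X\to\R^n$ has an equivariant \textbf{orbit map}
\[ I_f(x)=\left(f(gx)\right)_{g\in\Gamma}. \]
A system has the \textbf{marker property} if for each finite $L\subset\Gamma$ some open set $U$ meets every orbit and has pairwise disjoint translates $gU$ $(g\in L)$.
Free minimal systems have this property.

Lindenstrauss \cite{Lin} proved that for a minimal $\Z$-system with $\mdim(X)<D/36$ some $f:X\to\R^D$ has an injective orbit map.
The optimal bound $D/2$ (see \cite{LT,JPQ}) was reached in \cite{GT}, and for $\Z^k$ in \cite{GQT}.
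Mean dimension alone does not suffice without markers \cite{DL}; see \cite{Mey,Shi} for the invariant that replaces it.
For amenable groups the relevant hypothesis is the \textbf{uniform Rokhlin property} (URP) of Niu \cite{Niu} together with \textbf{comparison}.
The conjunction is called URPC and is recalled in Subsection \ref{ss:towers}.

\begin{theorem}[Naryshkin \cite{Nar24}]\label{thm:Nar}
If a free system $X$ has URPC and $\mdim(X)<D/2$, then $I_f$ is injective for some continuous $f:X\to\R^D$.
\end{theorem}

Gutman and Liu \cite{GuL} showed that such $f$ are generic.
URPC holds for abelian groups under the marker property \cite{Nar24}.
For all amenable groups it holds for extensions of free finite dimensional systems \cite{GlL,Nar24}.

In these theorems every sample is received intact.
We now let the samples pass through a lossy linear channel.
A \textbf{filter} is an operator
\[ (Tu)(g)=\sum_{h\in\Gamma}t(h)\,u(hg),\qquad \|t\|:=\sum_{h}\|t(h)\|<\infty, \]
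where each $t(h)$ is a real $n\times q$ matrix.
(Vectors carry the maximum norm and matrices the corresponding operator norm.)
It maps $\R^q$-valued sequences to $\R^n$-valued ones and commutes with the shift.
It also acts on continuous maps $a:X\to\R^q$ by $(Ta)(x)=\sum_h t(h)a(hx)$, and $I_{Ta}(x)=TI_a(x)$.

The \textbf{rank} $\rk(T)$ is the von Neumann dimension of the closure of the range of $T$ on $\ell^2$.
For a scalar filter on $\Z^k$ it is the measure of the set where the transfer function does not vanish.
We call $T$ \textbf{faithful} if, for some finitely supported $u$, the output $Tu$ has trivial stabilizer in $\Gamma$.
A nonzero summable sequence has finite stabilizer, so on a torsion-free group every nonzero filter is faithful.
Some such condition is needed, since a finite normal subgroup may fix all outputs.

\begin{maintheorem}\label{mt:filter}
Let $T$ be a faithful filter and $X$ a free system with URPC. If
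\[ \mdim(X)<\frac{\rk(T)}{2}, \]
then there is a continuous $a:X\to\R^q$ such that $I_{Ta}$ is injective.
\end{maintheorem}

The identity filter gives Theorem \ref{thm:Nar}.
For nilpotent groups we verify the hypothesis on $X$.

\begin{theorem}\label{thm:nilp}
Every free action of a finitely generated infinite virtually nilpotent group with the marker property has URPC.
\end{theorem}

\subsection{Encoding into band-limited signals}\label{ss:band}

Let $\Gamma$ be a cocompact discrete subgroup of a second countable locally compact group $G$; we allow $G=\Gamma$.
Fix a Haar measure and a relatively compact Borel set $D$ such that the sets $\gamma D$ partition $G$.
A \textbf{signal} is a bounded continuous map $v:G\to\R^n$.
The group $\Gamma$ acts on signals by $(\gamma v)(p)=v(\gamma^{-1}p)$.
A signal is \textbf{summable} if $\sum_\gamma\sup_{\gamma D}|v|<\infty$.

A \textbf{band} is a $\Gamma$-invariant linear space $\mathcal B$ of signals that is closed under bounded, locally uniform limits.
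Let $\mathcal B_1$ be its unit ball, with the topology of locally uniform convergence.
The \textbf{band-width} of $\mathcal B$ is
\[ \bw(\mathcal B)=\dim_\Gamma\overline{\{\text{summable elements of }\mathcal B\}}\in[0,\infty], \]
where the closure is taken in $L^2(G;\R^n)$.
The band is \textbf{faithful} if one of its summable elements has trivial stabilizer.
For torsion-free $\Gamma$ this follows from $\bw(\mathcal B)>0$.

\begin{maintheorem}\label{mt:band}
Let $\mathcal B$ be a faithful band and $X$ a free system with URPC. If
\[ \mdim(X)<\frac{\bw(\mathcal B)}{2}, \]
then $X$ embeds equivariantly in $\mathcal B_1$.
If $\Gamma$ is finitely generated and virtually nilpotent, the marker property can replace URPC.
\end{maintheorem}

\begin{proof}[Proof, assuming Main Theorem \ref{mt:filter} and Theorem \ref{thm:nilp}]
We use the properties of $\dim_\Gamma$ listed in Subsection \ref{ss:vN}.
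Choose summable $\varphi_1,\dots,\varphi_q\in\mathcal B$ whose translates span a closed subspace $H\subset L^2$ with $\dim_\Gamma H>2\,\mdim(X)$.
We may take $\varphi_1$ with trivial stabilizer.
For bounded $u:\Gamma\to\R^q$ put
\[ Bu=\sum_{\gamma}\sum_{i=1}^q u_i(\gamma)\,\gamma^{-1}\varphi_i\in\mathcal B. \]
The series converges locally uniformly, uniformly in $u$ from a bounded set.

Let $\psi_1,\psi_2,\dots$ be compactly supported continuous functions that are dense in $L^2$.
Set $(A_Nv)(g)=(\langle gv,\psi_l\rangle)_{l\le N}$.
Both $B$ and $A_N$ are equivariant, and $A_N$ is bounded from $L^2$ to $\ell^2$.
The composition $A_NB$ is the filter with $t(h)_{li}=\langle h^{-1}\varphi_i,\psi_l\rangle$.
Its rank is $\dim_\Gamma\overline{A_NH}$.
The spaces $H\cap\ker A_N$ decrease to zero, so this rank increases to $\dim_\Gamma H$.

The filter is faithful for large $N$.
Indeed, $A_N\varphi_1$ has finite stabilizer as soon as it is nonzero, and each $\gamma\ne e$ leaves the stabilizer eventually.
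Main Theorem \ref{mt:filter} now gives $a$ such that $x\mapsto A_NBI_a(x)$ is injective.
Hence $x\mapsto BI_a(x)$ is a continuous equivariant injection with bounded image in $\mathcal B$.
Rescale it.
\end{proof}

The classical band-limited signals are those killed by the high frequencies of the Laplacian, and this description survives on nilpotent groups \cite{Pes,FG}.
Let $G$ be a simply connected nilpotent Lie group.
Let $\Delta=-\sum Y_i^2$, where the $Y_i$ are left-invariant vector fields generating the Lie algebra.
For real $F\in C_c^\infty(\R)$ we have $F(\Delta)v=v*k_F$ with $k_F$ in the Schwartz class \cite{Hul}.
(That reference covers stratified groups. The general case follows by pushing kernels forward from a free nilpotent group.)
For $\omega>0$ the \textbf{Paley--Wiener space} is the band
\[ \mathcal B(\omega)=\{v:G\to\R\mid v*k_F=v\text{ whenever }F=1\text{ on }[0,\omega]\}. \]
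Let $N(\omega)$ be the Plancherel density of $[0,\omega)$, that is, the value at the identity of the kernel of $1_{[0,\omega)}(\Delta)$.

\begin{corollary}\label{cor:PW}
Let $\Gamma$ be a lattice in $G$, and $X$ a free $\Gamma$-system with the marker property. If
\[ \mdim(X)<\tfrac12\,N(\omega)\,\mathrm{vol}(\Gamma\backslash G), \]
then $X$ embeds in $\mathcal B_1(\omega)$.
\end{corollary}

\begin{proof}
The lattice $\Gamma$ is cocompact, finitely generated, nilpotent and torsion-free.
If $\supp F\subset(-\infty,\omega)$, the left translates of $k_F$ are summable elements of $\mathcal B(\omega)$.
Together they span the range of $1_{[0,\omega)}(\Delta)$, whose $\Gamma$-dimension is $N(\omega)\,\mathrm{vol}(\Gamma\backslash G)$.
\end{proof}

For example, take the Heisenberg group with $Y_1=\partial_x-\frac y2\partial_z$ and $Y_2=\partial_y+\frac x2\partial_z$, and Lebesgue measure.
Counting Landau levels gives $N(\omega)=\omega^2/32$.
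The lattice generated by $\exp Y_1$ and $\exp Y_2$ has covolume one, so the condition reads $\mdim(X)<\omega^2/64$.

The question of \cite{GQT} on spectra is another special case.
For compact $\Omega\subset\R^k$, consider the bounded continuous functions $\R^k\to\mathbb C$ with spectrum in $\Omega$.
This band contains all Schwartz functions with spectrum in the interior $\Omega^\circ$, so its band-width is at least $2|\Omega^\circ|$.
Hence every $\Z^k$-system with the marker property and $\mdim(X)<|\Omega^\circ|$ embeds in its unit ball.

Call a band \textbf{regular} if $\bw(\mathcal B)<\infty$ and for each $\varepsilon>0$ there is an integrable matrix-valued function $k$ on $G$ with two properties:
$v*k=v$ for all $v\in\mathcal B$, and the closure of $L^2*k$ has $\Gamma$-dimension less than $\bw(\mathcal B)+\varepsilon$.
The band $\mathcal B(\omega)$ is regular whenever $N$ is continuous at $\omega$, in particular on the Heisenberg group.
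So is the band of $\Omega$ when $|\partial\Omega|=0$.

\begin{theorem}\label{thm:sharp}
Let $\mathcal B$ be a regular band and $m>\bw(\mathcal B)/2$.
Some extension $X$ of a free zero dimensional system has $\mdim(X)\le m$ and does not embed in $\mathcal B_1$.
\end{theorem}

We should say what is not proved here.
For a general amenable group we do not deduce URPC from freeness and minimality.
That problem remains open, and outside the cases listed above our theorems are conditional on it.
We treat actions of discrete groups only, and we prove existence, not genericity.

\subsection{Commutative versus noncommutative; what are the main difficulties?}

The proof in \cite{GQT} rests on three Euclidean tools, and each needs a substitute.

\begin{description}
\item[(1) Interpolation]
There, values are prescribed on a lattice by means of the sinc function.
A general band has no distinguished sampling set.
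Its dimension is an $\ell^2$ notion, whereas we need $\ell^\infty$ bounds that do not deteriorate with the size of a tile.
We convert the $\ell^2$ information into a lower bound for a volume.
A counting lemma of Sauer--Shelah type \cite{MV,RV} then converts the volume into a cube inside a coordinate projection.

\item[(2) Recovering the tiling]
There, the tiling is written into a spare frequency range and read off from the zeros of a holomorphic map.
A general band need not have a thin spare range.
We mark the tiles of one tiling by loud copies of a fixed waveform.
All later tilings are then written quietly on a few reserved samples, using an encoding device of Naryshkin \cite{Nar24}.

\item[(3) Constructing the tiling]
Voronoi cells of markers in a nilpotent group are not convex, and the Euclidean estimate for their boundaries is not available.
We show that the factor generated by a sparse marker is almost free, and we tile that factor.
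\end{description}

\subsection{Organization of the paper}

Section \ref{s:prelim} collects background.
Section \ref{s:main} reduces Main Theorem \ref{mt:filter} to two propositions.
Section \ref{s:interp} constructs interpolating functions, and Section \ref{s:proof} proves the two propositions.
Theorems \ref{thm:nilp} and \ref{thm:sharp} are proved in Sections \ref{s:towers} and \ref{s:sharp}.
Section \ref{s:open} lists open problems.

\section{Preliminaries}\label{s:prelim}

\subsection{Review of mean dimension}

A nonempty finite set $F\subset\Gamma$ is \textbf{$(K,\alpha)$-invariant} if more than $(1-\alpha)|F|$ of its elements $g$ satisfy $Kg\subset F$.
A statement holds for \textbf{sufficiently invariant} $F$ if it holds for all $(K,\alpha)$-invariant $F$, for some finite $K$ and some $\alpha>0$.
Limits in $F$ are taken in this sense.

A continuous map on $(X,d)$ is an \textbf{$\varepsilon$-embedding} if its fibers have diameter less than $\varepsilon$.
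We write $\widim_\varepsilon(X,d)$ for the least dimension of a finite simplicial complex that receives an $\varepsilon$-embedding.
With $d_F(x,y)=\max_{g\in F}d(gx,gy)$,
\[ \mdim(X)=\sup_{\varepsilon>0}\,\lim_F\frac{\widim_\varepsilon(X,d_F)}{|F|}. \]
The limit exists by the Ornstein--Weiss lemma \cite{LW}.

\subsection{Review of towers}\label{ss:towers}

The letter $\mu$ always denotes an invariant probability measure, and $\ocap(E)=\sup_\mu\mu(E)$.
Weak compactness gives three standard facts.
\begin{itemize}
\item If closed sets $E_l$ decrease to $E$, then $\ocap(E_l)\to\ocap(E)$.
\item If the sets $U_p$ are open and $\inf_\mu\sum_p\mu(U_p)>w$, then every sufficiently invariant $S$ satisfies
\begin{equation}\label{eq:count}
\#\{(g,p)\mid g\in S,\ gx\in U_p\}>w|S|\qquad(x\in X).
\end{equation}
\item An open set of positive measure for every $\mu$ meets every orbit.
\end{itemize}

A \textbf{castle} is a finite family $(S_i,V_i)$ of finite \textbf{shapes} $S_i\subset\Gamma$ and open \textbf{bases} $V_i\subset X$ whose \textbf{levels} $gV_i$ $(g\in S_i)$ are pairwise disjoint.
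Its \textbf{remainder} is the complement of the levels.
A system has URP if for all $K$ and $\alpha$ there is a castle with $(K,\alpha)$-invariant shapes whose remainder has capacity less than $\alpha$.

We may replace $(S_i,V_i)$ by $(S_ih^{-1},hV_i)$ for any $h\in S_i$.
So, if the shapes are sufficiently invariant, we may assume that each contains a prescribed finite set $L$.
Then $U=\bigcup V_i$ has disjoint translates under $L$.
If the remainder has capacity less than one, $U$ also meets every orbit.
Thus URP implies the marker property.

We use comparison only through the following result.

\begin{theorem}[{Naryshkin \cite[Theorem 3.20]{Nar24}}]\label{thm:witness}
A free system has URPC if and only if for all $K$ and $\alpha$ there are
\begin{itemize}
\item a castle $(S_i,V_i)$ with $(K,\alpha)$-invariant shapes;
\item finitely many open sets $O_j$ covering its remainder;
\item elements $g_j\in\Gamma$, indices $i(j)$, and integer colors $1\le c(j)\le\alpha|S_{i(j)}|$,
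\end{itemize}
such that $g_jO_j\subset V_{i(j)}$, and the sets $g_jO_j$ with the same pair $(i(j),c(j))$ are disjoint.
If $\Gamma$ is finitely generated of polynomial growth, URP implies URPC for free systems.
\end{theorem}

The last sentence combines the cited theorem with the weak comparison established in \cite[Theorem 3.2]{Nar22}; see \cite[Section 3]{Nar24}.

\subsection{Review of von Neumann dimension}\label{ss:vN}

Let $E$ be a real separable Hilbert space and $H\subset\ell^2(\Gamma;E)$ a closed invariant subspace with orthogonal projection $\Pi$.
Then $\dim_\Gamma H$ is the trace of the compression of $\Pi$ to the coordinate $e$.
This applies to $L^2(G;\R^n)=\ell^2(\Gamma;L^2(D;\R^n))$.
The dimension is continuous along increasing unions.
Moreover $\dim_\Gamma\overline{AH}=\dim_\Gamma(H\ominus(H\cap\ker A))$ for every bounded equivariant $A$ \cite[Chapter 1]{Luc}.

\subsection{A technical result on simplicial complexes}

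The next lemma combines the approximation lemma and the embedding lemma of \cite[Subsection 2.3]{GQT}.

\begin{lemma}\label{lem:PL}
Let $\pi:X\to P$ be an $\varepsilon$-embedding into a finite simplicial complex.
Let $f:X\to\R^J$ be continuous, with $|f(x)-f(y)|<\delta$ whenever $d(x,y)<\varepsilon$.
Then there is a continuous $\Phi:P\to\R^J$ such that $|\Phi\circ\pi-f|<\delta$, and the projection of $\Phi$ to any set of more than $2\dim P$ coordinates is injective.
\end{lemma}

\subsection{A lemma on lattice points}

Let $I$ be a finite set.
A \textbf{center} is a pair $(\sigma,c)$ with $\sigma\subset I$ and $c\in(\Z+\frac12)^\sigma$.
A set $A\subset\Z^I$ \textbf{shatters} it if for every $\epsilon\in\{\pm1\}^\sigma$ some $a\in A$ has $\epsilon_i(a_i-c_i)>0$ for all $i\in\sigma$.
The following count goes back to Mendelson--Vershynin \cite{MV} and Rudelson--Vershynin \cite{RV}.

\begin{lemma}\label{lem:shatter}
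A finite set $A\subset\Z^I$ shatters at least $|A|$ centers.
\end{lemma}

\begin{proof}
A singleton shatters the empty center.
If $|A|>1$, some hyperplane $\{a_i=c_i\}$ with $c_i\in\Z+\frac12$ splits $A$ into nonempty parts $A_-$ and $A_+$.
Any center shattered by one of the parts is shattered by $A$.
A center shattered by both parts cannot involve the coordinate $i$.
Adjoining $(i,c_i)$ to it gives a center shattered by $A$ and by neither part.
So the count for $A$ is at least the sum of the counts for $A_-$ and $A_+$, and induction applies.
\end{proof}

\section{Main propositions}\label{s:main}

\subsection{Statement of the main propositions}

The first proposition concerns the channel.
It says that a filter delivers exact real numbers at any rate below its rank.

\begin{proposition}\label{prop:channel}
Let $X$ be a system with URP, $T$ a faithful filter, and $0<w<\rk(T)$.
There are open sets $U_1,\dots,U_N$ with $\inf_\mu\sum_p\mu(U_p)>w$, and an open set $W$ meeting every orbit, with the following property.
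For any continuous $b:X\to\R^N$ and $\xi:X\to\R^2$ there is a continuous $a:X\to\R^q$ such that $I_{Ta}(x)=I_{Ta}(y)$ implies
\[ x\in U_p\ \Longrightarrow\ b_p(x)=b_p(y),\qquad x\in W\ \Longrightarrow\ \xi(x)=\xi(y). \]
\end{proposition}

The second concerns the source.
It extends Theorem \ref{thm:Nar} to samples taken at a fractional rate.

\begin{proposition}\label{prop:source}
Let $X$ be a free system with URPC.
Let $U_1,\dots,U_N$ be open sets with $\inf_\mu\sum_p\mu(U_p)>2\,\mdim(X)$, and let $W$ be an open set meeting every orbit.
There are continuous maps $b:X\to\R^N$ and $\xi:X\to\R^2$, with $\xi=0$ off $W$, such that the conditions
\begin{equation}\label{eq:agree}
I_\xi(x)=I_\xi(y),\qquad b_p(gx)=b_p(gy)\ \text{ whenever }gx\in U_p
\end{equation}
imply $x=y$.
\end{proposition}

\begin{proof}[Proof of Main Theorem \ref{mt:filter}, assuming the two propositions]
Choose $w$ with $2\,\mdim(X)<w<\rk(T)$.
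Take $U_p$ and $W$ from Proposition \ref{prop:channel}, then $b$ and $\xi$ from Proposition \ref{prop:source}, and then $a$ from Proposition \ref{prop:channel}.
Suppose $I_{Ta}(x)=I_{Ta}(y)$.
The conclusion of Proposition \ref{prop:channel} applies to all the pairs $(gx,gy)$ and $(gy,gx)$.
Since $\xi$ vanishes off $W$, we obtain \eqref{eq:agree}, and so $x=y$.
\end{proof}

\subsection{Strategy of the proof}

The output $Ta$ is the sum of a loud signal and a quiet one.
The loud signal places one fixed waveform at the base of each tile of a castle, and tells the receiver where the tiles are.
The quiet signal prescribes exact output values at about $\rk(T)|S|$ sites in each tile of shape $S$.
Its size is controlled by a constant that does not depend on the tiles, so it cannot drown the loud signal.

Four sites in each tile are reserved.
Two of them identify the tower, and two carry $\xi$.
The function $\xi$ records a whole sequence of taller castles.
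With these castles known to the receiver, $b$ is found by general position and a Baire argument.

\section{Interpolating functions}\label{s:interp}

Fix a filter $T$ and a number $0<w_1<\rk(T)$.
Write $[n]=\{1,\dots,n\}$.

\subsection{Interpolation on one F{\o}lner set}

\begin{lemma}\label{lem:one}
There is a constant $C$ such that every sufficiently invariant $F$ has a set of sites $\sigma\subset F\times[n]$ with $|\sigma|\ge w_1|F|$ and the following property.
Each $y\in\R^\sigma$ equals $(Tu)|_\sigma$ for some $u$ supported in $F$ with $\|u\|_\infty\le C|y|$.
\end{lemma}

\begin{proof}
Take $w_1<w_2<\rk(T)$.
Let $T_F:\R^{F\times[q]}\to\R^{F\times[n]}$ be the compression of $T$.

\textbf{Step 1: singular values.}
For each integer $l\ge1$, the number $|F|^{-1}\Tr\,(T_FT_F^*)^l$ converges to the von Neumann trace of $(TT^*)^l$.
If $t$ is finitely supported, this holds because the diagonal blocks of the two operators agree away from the boundary of $F$.
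The general case follows by approximating $t$ in the norm $\|\cdot\|$.
So the eigenvalue distributions of $T_FT_F^*$ converge weakly to the spectral measure of $TT^*$.
That measure gives mass $\rk(T)$ to $(0,\infty)$.
Hence there is $\delta\in(0,1)$ such that, for sufficiently invariant $F$, the matrix $T_F$ has at least $r:=\lceil w_2|F|\rceil$ singular values above $\delta$.

\textbf{Step 2: volume.}
By the Cauchy--Binet formula, the squares of the $r\times r$ minors of $T_F$ sum to at least $\delta^{2r}$.
There are at most $2^{(n+q)|F|}$ minors, and $r\le n|F|$.
So some minor, with row set $I$ and column set $J$, has modulus at least $c_1^{|F|}$, where $c_1=\delta^n2^{-(n+q)}$.
Let $K\subset\R^I$ be the image of $[-1,1]^J$ under this submatrix.
It is a symmetric convex body of volume at least $c_1^{|F|}$.
It lies in $[-M,M]^I$, where $M=\max(1,\|t\|)$.

\textbf{Step 3: a cube.}
Let $0<\rho<1$.
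Some translate of $\rho\Z^I$ has at least $c_1^{|F|}\rho^{-r}$ points in $K$.
Apply Lemma \ref{lem:shatter} to these points.
On a given $\sigma$ they shatter at most $(2M/\rho)^{|\sigma|}$ centers.
If every shattered center had $|\sigma|<w_1|F|$, we would get
\[ c_1^{|F|}\rho^{-w_2|F|}\le 2^{n|F|}(2M/\rho)^{w_1|F|}. \]
Since $w_1<w_2$, this fails for a small $\rho$ that does not depend on $F$.
Fix such a $\rho$ and a shattered center with $|\sigma|\ge w_1|F|$.

Given $\zeta\in\R^\sigma$, choose $k,k'\in K$ on opposite sides of the center in every coordinate of $\sigma$, according to the signs of $\zeta$.
Then $\langle\zeta,(k-k')|_\sigma\rangle\ge\rho\|\zeta\|_1$, and $(k-k')/2\in K$.
By the separation theorem, the projection of $K$ to $\R^\sigma$ contains $[-\rho/2,\rho/2]^\sigma$.
Take $C=2/\rho$.
\end{proof}

\subsection{Interpolation along a castle}

Assume now that $T$ is faithful.

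\begin{notation}\label{not:sites}
Fix a finitely supported $u_0$ such that $\varphi=Tu_0$ has trivial stabilizer.
After translating and rescaling, $\varphi_{i_0}(e)=1$ for some $i_0\in[n]$.
Increase the constant $C$ of Lemma \ref{lem:one} so that $C\ge\|u_0\|_\infty$.

Let $L$ be any finite symmetric set that contains $e$ and $\supp u_0$ and satisfies
\begin{equation}\label{eq:tail}
\sum_{h\notin L}\|t(h)\|\le\frac1{4C}.
\end{equation}
Choose $\gamma_0=e,\gamma_1,\gamma_2,\gamma_3$ with the sets $L\gamma_s$ pairwise disjoint.
A shape $S$ is \textbf{admissible} if it contains every $L\gamma_s$ and Lemma \ref{lem:one} applies to
\[ F(S)=\{g\mid Lg\subset S\}\setminus\bigcup_{s=0}^3L^2\gamma_s. \]
That lemma provides the \textbf{data sites} $\sigma'(S)\subset F(S)\times[n]$.
The four pairs $(\gamma_s,i_0)$ are the \textbf{reserved sites}.
We write $\sigma(S)$ for the set of all sites.
\end{notation}

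\begin{lemma}\label{lem:castle}
Let $(S_j,V_j)$ be a castle with admissible shapes, and let $D_j\subset V_j$ be closed.
Let $y_j:D_j\to\R^{\sigma(S_j)}$ be continuous, and put $\|y\|=\max_j\|y_j\|_\infty$.
There is a continuous $a:X\to\R^q$ with $\|a\|_\infty\le2C\|y\|$ and
\[ (Ta)_i(gz)=y_j(z)(g,i)\qquad\left(z\in D_j,\ (g,i)\in\sigma(S_j)\right). \]
\end{lemma}

\begin{proof}
It suffices, when $\|y\|\le1$, to find $a$ with $\|a\|_\infty\le C$ that satisfies the equations up to an error $1/2$.
One then corrects the error in the same way and sums the geometric series.

Divide the sites of $S_j$ into five groups: the data sites, and each reserved site by itself.
Given target values of modulus at most one, each group has an exact solution of norm at most $C$.
For the data sites it comes from Lemma \ref{lem:one} and is supported in $F(S_j)$.
For $(\gamma_s,i_0)$ it is a multiple of $u_0(\,\cdot\,\gamma_s^{-1})$ and is supported in $L\gamma_s$.
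The five supports are disjoint subsets of $S_j$.
If $(g,i)$ is a site of one group, then $Lg$ lies in $S_j$ and misses the other four supports.

Choose finitely many $z_l\in D_j$ and continuous functions $\rho_l\ge0$ supported in $V_j$, such that $\sum_l\rho_l\le1$ with equality on $D_j$, and $|y_j-y_j(z_l)|\le1/4$ on $D_j\cap\supp\rho_l$.
Let $u_l$ be the sum of the five solutions for the target $y_j(z_l)$.
Define
\[ a(gz)=\sum_l\rho_l(z)u_l(g)\qquad(z\in V_j,\ g\in S_j), \]
and put $a=0$ on the remainder.
This map is continuous and $\|a\|_\infty\le C$.

Fix $z\in D_j$ and a site $(g,i)$.
Write $I_a(z)=u'+u''$, where $u'$ is the part contributed by the group of $(g,i)$ in this tile.
Then $(Tu')_i(g)=\sum_l\rho_l(z)\,y_j(z_l)(g,i)$, which is within $1/4$ of $y_j(z)(g,i)$.
The sequence $u''$ is bounded by $C$ and vanishes on $Lg$.
So $|(Tu'')(g)|\le1/4$ by \eqref{eq:tail}.
\end{proof}

\section{Proof of the main propositions}\label{s:proof}

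\subsection{The channel}

\begin{proof}[Proof of Proposition \ref{prop:channel}]
Take $w<w_1<\rk(T)$, and let $u_0,\varphi,i_0,C$ be as in Notation \ref{not:sites}.

\textbf{Step 1: constants.}
There are a finite set $A\ni e$ and $c>0$ such that
\begin{equation}\label{eq:distinct}
\max_{g\in A}|\varphi(g)-\theta\varphi(g\gamma)|\ge5c\qquad(\gamma\ne e,\ 0\le\theta\le1).
\end{equation}
Indeed, $\varphi$ is summable, so the point $g=e$ deals with all but finitely many $\gamma$.
For each remaining $\gamma$, an identity $\varphi=\theta\,\gamma\varphi$ would force $\theta=1$ and $\gamma\varphi=\varphi$, which is excluded.
Compactness of $[0,1]$ gives \eqref{eq:distinct}.

Choose a finite $L_0\ni e$ with $\sum_{g\notin L_0}|\varphi(g)|\le c$.
Then choose $L$ as in Notation \ref{not:sites}, so large that
\begin{equation}\label{eq:L}
L\supset L_0^{-1}AA^{-1}L_0,\qquad \sum_{g\notin L}|\varphi(g)|\le\frac{c}{4C\|t\|}.
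\end{equation}

\textbf{Step 2: the sets $U_p$ and $W$.}
Take $0<\alpha<1/2$ with $w_1(1-\alpha)^2>w$.
By URP there is a castle $(S_j,V_j)$, indexed by integers $j$, with admissible shapes, with $|F(S_j)|\ge(1-\alpha)|S_j|$, and with a remainder of capacity less than $\alpha$.
Choose open sets $V_j'$ with $\overline{V_j'}\subset V_j$ so that the castle $(S_j,V_j')$ still has a remainder of capacity less than $\alpha$.

Let $p$ run over the triples $(j,g,i)$ with $(g,i)\in\sigma'(S_j)$.
Put $U_p=gV_j'$ and $W=\bigcup_jV_j'$.
For every $\mu$,
\[ \sum_p\mu(U_p)\ge w_1(1-\alpha)\sum_j|S_j|\,\mu(V_j')\ge w_1(1-\alpha)^2>w. \]
In particular $\mu(W)>0$ for every $\mu$, so $W$ meets every orbit.

\textbf{Step 3: the loud signal.}
Let $\lambda:X\to[0,1]$ be continuous, equal to one on $W$, and supported in $\bigcup_jV_j$.
Put $D_j=V_j\cap\supp\lambda$, a closed set.
Define $a_0(x)=\sum_h\lambda(h^{-1}x)u_0(h)$ and $f_0=Ta_0$.
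Then
\begin{equation}\label{eq:loud}
f_0(gx)=\sum_{\gamma}\lambda(\gamma x)\,\varphi(g\gamma^{-1}).
\end{equation}

We claim that
\begin{equation}\label{eq:recognize}
\lambda(x)=1,\ \lambda(y)=0\quad\Longrightarrow\quad\max_{g\in A}|f_0(gx)-f_0(gy)|\ge3c.
\end{equation}
For $g\in A$, the terms of \eqref{eq:loud} with $\gamma\notin L_0^{-1}A$ contribute at most $c$.
Every shape contains $L$.
So by \eqref{eq:L}, for each $z\in X$ at most one $\gamma\in L_0^{-1}A$ has $\lambda(\gamma z)>0$.
For $x$ this element is $e$, and $f_0(gx)$ is within $c$ of $\varphi(g)$.
For $y$ it is not $e$, and $f_0(gy)$ is within $c$ of $\theta\varphi(g\gamma^{-1})$ for some $\gamma\ne e$ and $\theta\in[0,1]$ that do not depend on $g\in A$.
Now \eqref{eq:distinct} gives \eqref{eq:recognize}.

Next let $z\in D_j$ and $(g,i)\in\sigma(S_j)$.
If $\gamma\ne e$ and $\lambda(\gamma z)>0$, then $\gamma\notin S_j$, because the levels are disjoint.
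Since $Lg\subset S_j$, this gives $g\gamma^{-1}\notin L$.
Therefore
\begin{equation}\label{eq:cross}
|f_0(gz)-\lambda(z)\varphi(g)|\le\frac{c}{4C\|t\|}.
\end{equation}

\textbf{Step 4: the quiet signal.}
Let $b$ and $\xi=(\xi_1,\xi_2)$ be given.
For $z\in D_j$ define a message $m_j(z)\in\R^{\sigma(S_j)}$.
Its values at the four reserved sites are $0$, $j$, $\xi_1(z)$ and $\xi_2(z)$, in this order.
Its value at a data site $(g,i)$ is $b_{(j,g,i)}(gz)$.

Choose $\eta>0$ with $\eta\|m_j\|_\infty\le c/(4C\|t\|)$ for all $j$.
Apply Lemma \ref{lem:castle} to
\[ y_j(z)(g,i)=\lambda(z)\varphi_i(g)-(f_0)_i(gz)+\eta\,m_j(z)(g,i). \]
By \eqref{eq:cross} we obtain $a_1$ with $\|Ta_1\|_\infty\le c$.
Set $a=a_0+a_1$ and $f=Ta$.
Then $\|f-f_0\|_\infty\le c$, and
\begin{equation}\label{eq:exact}
f_i(gz)=\lambda(z)\varphi_i(g)+\eta\,m_j(z)(g,i)\qquad\left(z\in D_j,\ (g,i)\in\sigma(S_j)\right).
\end{equation}

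\textbf{Step 5: decoding.}
Suppose that $I_f(z)=I_f(z')$ and $z\in V_j'$.
Then $\lambda(z)=1$, and \eqref{eq:recognize} shows that $\lambda(z')>0$.
So $z'\in D_{j'}$ for some $j'$, and \eqref{eq:exact} holds for both points.
The reserved sites are the same for all shapes.
The first gives $\lambda(z')=1$, and the second gives $j'=j$.
Hence $m_j(z)=m_j(z')$.

For $x\in W$, take $(z,z')=(x,y)$ to get $\xi(x)=\xi(y)$.
For $x\in U_p$ with $p=(j,g,i)$, take $(z,z')=(g^{-1}x,g^{-1}y)$ to get $b_p(x)=b_p(y)$.
\end{proof}

\subsection{The source}

The handling of the remainder below follows the ``social welfare'' idea of \cite{GT,GQT}.
The construction of $\xi$ is a version of the encoding in \cite[Section 6]{Nar24}.

\begin{proof}[Proof of Proposition \ref{prop:source}]
Choose $\mdim(X)<m_0<m$ with $2m<\inf_\mu\sum_p\mu(U_p)$.

\textbf{Step 1: splitting $W$.}
By compactness there is a finite $L$ such that $Lx$ meets $W$ for every $x$.
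Choose $\gamma$ with $L\cap L\gamma=\emptyset$.
Choose an open set $U$ that meets every orbit and has disjoint translates under $L\cup L\gamma$.
Then $W\cap LU$ and $W\cap L\gamma U$ are disjoint open sets, and each meets every orbit.

Iterating, we find disjoint open sets $W_1,W_2,\dots\subset W$, each meeting every orbit.
Fix continuous $\chi_l:X\to[0,1]$ with $\{\chi_l>0\}=W_l$.
Fix finite sets $L_l\ni e$ such that $L_lx$ meets $W_l$ for every $x$.

\textbf{Step 2: a sequence of castles.}
For each $l\ge1$ take a $(1/l)$-embedding $\pi_l:X\to Q_l$ into a finite complex.
Take $\alpha_l>0$ with $\alpha_l(\dim Q_l+1)<m-m_0$.
Apply Theorem \ref{thm:witness} with $\alpha\le\alpha_l$ and with shapes so invariant that
\[ L_l\subset S_i,\qquad \widim_{1/l}(X,d_{S_i})\le m_0|S_i|, \]
and \eqref{eq:count} holds for each $S_i$ with $w=2m$.
We suppress the dependence of $S_i,V_i,O_j,g_j$ on $l$.

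Choose closed sets $K_i\subset V_i$ and $A_j\subset O_j$ such that
\[ X=\bigcup_iS_iK_i\cup\bigcup_jA_j,\qquad g_jA_j\subset K_{i(j)}. \]
Choose continuous $\kappa_i,\kappa_i':X\to[0,1]$, supported in $V_i$, with $\kappa_i'=1$ on $K_i$ and $\kappa_i=1$ on $\{\kappa_i'>0\}$.

\textbf{Step 3: the function $\xi$.}
Pick pairwise distinct unit vectors $v_{l,i,g}\in\R^2$, where $g\in L_l$, and put
\[ \xi(x)=\sum_l2^{-l}\chi_l(x)\sum_i\sum_{g\in L_l}\kappa_i'(g^{-1}x)\,v_{l,i,g}. \]
At each point at most one term is nonzero.
So $\xi$ is continuous and vanishes off $W$.
For every castle in our sequence,
\begin{equation}\label{eq:encode}
I_\xi(z)=I_\xi(z'),\ z\in K_i\quad\Longrightarrow\quad\kappa_i(z')=1.
\end{equation}
Indeed, take $g\in L_l$ with $gz\in W_l$.
Then $\xi(gz')=\xi(gz)$ is a positive multiple of $v_{l,i,g}$, and this forces $\kappa_i'(z')>0$.

\textbf{Step 4: general position.}
For $\varepsilon>0$, let $\mathcal G_\varepsilon$ be the set of $b\in C(X,\R^N)$ for which \eqref{eq:agree} implies $d(x,y)<\varepsilon$.
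Since the $U_p$ are open, \eqref{eq:agree} is a closed condition on $(b,x,y)$.
Hence $\mathcal G_\varepsilon$ is open.
By Baire's theorem it remains to prove that $\mathcal G_\varepsilon$ is dense.

Let $b^0\in C(X,\R^N)$ and $\delta>0$.
Choose $l>1/\varepsilon$ such that $d(x,y)<1/l$ implies $|b^0(x)-b^0(y)|<\delta$.
We work with the $l$-th castle.
Let $Y$ be the cone over a disjoint union of copies of $Q_l$, one copy for each $j$.
Choose continuous $\rho_j:X\to[0,1]$, supported in $g_jO_j$ and equal to one on $g_jA_j$.

For each $i$ and each color $c$ we define a continuous map $\psi_{i,c}:X\to Y$.
If $z\in g_jO_j$ and $(i(j),c(j))=(i,c)$, then $\psi_{i,c}(z)$ is the point at distance $\rho_j(z)$ from the vertex on the unit segment towards $\pi_l(g_j^{-1}z)$ in the $j$-th copy.
Otherwise $\psi_{i,c}(z)$ is the vertex.

Combine the maps $\psi_{i,c}$, for all colors $c$, with a $(1/l)$-embedding of $(X,d_{S_i})$ into a complex of dimension at most $m_0|S_i|$.
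The result is a $(1/l)$-embedding $\Pi_i:(X,d_{S_i})\to P_i$, where
\[ \dim P_i\le m_0|S_i|+\alpha_l|S_i|(\dim Q_l+1)\le m|S_i|. \]
Apply Lemma \ref{lem:PL} to $\Pi_i$ and $z\mapsto(b^0(gz))_{g\in S_i}$.
This gives $\Phi_i:P_i\to(\R^N)^{S_i}$.
Define
\[ b(gz)=(1-\kappa_i(z))\,b^0(gz)+\kappa_i(z)\,\Phi_i(\Pi_i(z))(g)\qquad(z\in V_i,\ g\in S_i), \]
and put $b=b^0$ on the remainder.
Then $b$ is continuous and $\|b-b^0\|_\infty\le\delta$.

Suppose that $x$ and $y$ satisfy \eqref{eq:agree}.
Let $h\in\Gamma$ be such that $z=hx\in K_i$, and put $z'=hy$.
By \eqref{eq:encode}, $\kappa_i(z)=\kappa_i(z')=1$.
So $\Phi_i(\Pi_i(z))$ and $\Phi_i(\Pi_i(z'))$ agree in every coordinate $(g,p)$ with $gz\in U_p$.
By \eqref{eq:count} there are more than $2m|S_i|\ge2\dim P_i$ such coordinates.
Therefore $\Pi_i(z)=\Pi_i(z')$.

\textbf{Case 1}: $x\in gK_i$ with $g\in S_i$.
Take $h=g^{-1}$.
Then $d(x,y)\le d_{S_i}(z,z')<1/l$.

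\textbf{Case 2}: $x\in A_j$.
Take $h=g_j$ and $i=i(j)$.
Then $\psi_{i,c(j)}(z)$ is the point $\pi_l(x)$ in the $j$-th copy of $Q_l$.
The same is true of $\psi_{i,c(j)}(z')$, so $\pi_l(y)=\pi_l(x)$ and $d(x,y)<1/l$.

In both cases $d(x,y)<\varepsilon$.
Thus $b\in\mathcal G_\varepsilon$.
\end{proof}

\section{Dynamical construction of towers}\label{s:towers}

We prove Theorem \ref{thm:nilp}.
Let $\Gamma$ be finitely generated and virtually nilpotent, and let $X$ be free with the marker property.
By Theorem \ref{thm:witness} it is enough to prove URP.

For a finite set $L\ni e$, let $U$ be an open set that meets every orbit and has disjoint translates under $L$.
Let $f:X\to[0,1]$ be continuous with $\{f>0\}=U$.
The \textbf{marker factor} is $Z_L=I_f(X)\subset[0,1]^\Gamma$.
Every invariant measure on it satisfies
\begin{equation}\label{eq:sparse}
\mu\{z\mid z(e)>0\}\le1/|L|.
\end{equation}

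\subsection{The marker factor is almost free}

\begin{lemma}\label{lem:free}
Let $g\ne e$ and $\varepsilon>0$.
If $L$ contains a large enough finite set, then the set of fixed points of $g$ in $Z_L$ has capacity less than $\varepsilon$.
\end{lemma}

\begin{proof}
Suppose first that $\gamma\ne e$ has a finite conjugacy class contained in $L$.
Then $\gamma$ fixes no point of $Z_L$.
Indeed, if it fixes $I_f(x)$ and $hx\in U$, then $(h\gamma h^{-1})hx\in U$, contrary to the choice of $U$.

If the lemma fails, there are sets $L_l$ exhausting $\Gamma$ and invariant measures on $Z_{L_l}$ that give mass at least $\varepsilon/2$ to the fixed points of $g$.
Push these measures forward by the stabilizer map to the compact space of subgroups of $\Gamma$, and pass to a limit $\nu$.
The measure $\nu$ is conjugation invariant and gives positive mass to $\{H\ni g\}$.
By the first paragraph, $\nu$-almost no $H$ contains a nontrivial element with finite conjugacy class.

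All subgroups of $\Gamma$ are finitely generated, so there are only countably many.
Hence $\nu$ has an atom $H\ni g$.
This subgroup has finitely many conjugates, so it is normalized by a nilpotent subgroup $\Gamma_1$ of finite index.
If $H\cap\Gamma_1$ is trivial, then $H$ is finite and $g$ has a finite conjugacy class.
Otherwise $H\cap\Gamma_1$ contains a nontrivial central element of $\Gamma_1$, and that element has a finite conjugacy class in $\Gamma$.
Both cases are impossible.
\end{proof}

\subsection{Colorings with a bounded palette}

The next lemma is the argument by which Meyerovitch \cite{Mey} bounds the dimension of a cubical shift, applied to sparse sequences.

\begin{lemma}\label{lem:partition}
For any open cover $O_1,\dots,O_p$ of $Z_L$ there are disjoint closed sets $Q_j\subset O_j$ with $\ocap(Z_L\setminus\bigcup_jQ_j)<2/|L|$.
\end{lemma}

\begin{proof}
Cover $Z_L$ by finitely many open boxes, each contained in some $O_j$.
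Each box is defined by finitely many inequalities $z(g_\theta)>\theta$ or $z(g_\theta)<\theta$.
We can choose all the thresholds $\theta$ nonzero and pairwise distinct.
Let $E=\bigcup_\theta\{z(g_\theta)=\theta\}$.
By invariance and \eqref{eq:sparse},
\[ \mu(E)\le\sum_\theta\mu\{z(e)=\theta\}\le1/|L|. \]
Remove from $Z_L$ an open neighborhood of $E$ of capacity less than $2/|L|$.
In the compact set that remains, every box is both open and closed.
That set therefore splits as required.
\end{proof}

Let $K\not\ni e$ be finite and symmetric.
A \textbf{$K$-coloring} is a finite family of disjoint closed sets $Q_j$ with $Q_j\cap sQ_j=\emptyset$ for all $s\in K$.
Its \textbf{error} is the capacity of the complement of $\bigcup_jQ_j$.

\begin{lemma}\label{lem:palette}
For each $K$ there is a number $p(K)$ such that $X$ has $K$-colorings with $p(K)$ colors and arbitrarily small error.
\end{lemma}

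The point is that $p(K)$ does not depend on the error.
This reduction is analogous to the cover reduction of \cite{Nar24}, and the clock function in the proof is taken from \cite{Lin}.

\begin{proof}
Let $\varepsilon>0$.
By Lemma \ref{lem:free}, choose $L$ with $2/|L|<\varepsilon$ such that the points of $Z=Z_L$ fixed by some $s\in K$ have an open neighborhood $O_0$ of capacity less than $\varepsilon$.
Cover $Z\setminus O_0$ by finitely many open sets $O$ with $O\cap sO=\emptyset$ for all $s\in K$.
Apply Lemma \ref{lem:partition} and discard the piece lying in $O_0$.
This gives a $K$-coloring $P_1,\dots,P_r$ of $Z$ with error less than $2\varepsilon$.
We have no control of $r$.

Enlarge it to a $K$-coloring $P_1',\dots,P_r'$, where $P_i'$ is a neighborhood of $P_i$.
Take a continuous $\beta:Z\to\R$ with $\beta=i$ on $P_i'$.
Take a continuous $\chi:Z\to[0,1]$ that is zero on $P=\bigcup P_i$ and one off $\bigcup P_i'$.
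For $s\in K$ put
\[ \rho_s(z)=\max\left\{\chi(z),\ \min\left(1,\ \beta(z)-\max(\beta(sz),\beta(s^{-1}z))\right)\right\}\in[0,1]. \]
Among any $2r$ consecutive points of an $s$-orbit, one has $\rho_s=1$.
Indeed, either one of them lies off $\bigcup P_i'$, or $\beta$ has a strict local maximum among them.
So the clock
\[ \tau_s(z)=\sum_{l\ge0}\ \prod_{i=0}^l\left(1-\rho_s(s^{-i}z)\right) \]
is a finite sum and is continuous.
It satisfies $\tau_s(sz)=(1-\rho_s(sz))(1+\tau_s(z))$.

Define $\Theta_s=(\rho_s,\exp(\pi\sqrt{-1}\,\tau_s)):Z\to[0,1]\times S^1$.
Suppose that $s^{-1}z,z,sz,s^2z$ all lie in $P$.
Then $\rho_s(z)$ and $\rho_s(sz)$ belong to $\{0,1\}$, and they are not both one.
If $\rho_s(sz)=1$, the first coordinates of $\Theta_s(z)$ and $\Theta_s(sz)$ differ by one.
If $\rho_s(sz)=0$, the second coordinates are antipodal.
In either case $|\Theta_s(z)-\Theta_s(sz)|\ge1$.

Cover $([0,1]\times S^1)^K$ by open sets of diameter less than one, and let $p(K)$ be their number.
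Pull this cover back by $(\Theta_s)_{s\in K}$ and apply Lemma \ref{lem:partition}.
Intersect the resulting sets with the closed set of all $z$ such that $s^{-1}z,z,sz,s^2z\in P$ for every $s\in K$.
We obtain a $K$-coloring of $Z$ with $p(K)$ colors and error at most $(8|K|+1)\varepsilon$.
Pull it back to $X$.
\end{proof}

\subsection{From colorings to castles}

\begin{proof}[Proof of Theorem \ref{thm:nilp}]
Let $K_l$ be finite symmetric sets increasing to $\Gamma\setminus\{e\}$.
Put $p_l=\max(p(K_l),|K_l|+1)$, and let
\[ \Omega=\prod_l\left\{\omega\in[p_l]^\Gamma\mid\omega(sg)\ne\omega(g)\text{ for all }s\in K_l,\ g\in\Gamma\right\}. \]
The shift on $\Omega$ is a free zero dimensional system.

Fix $K$ and $0<\alpha<1$.
By Kerr--Szab\'o \cite[Theorem 3.13]{KS}, $\Omega$ has a castle $(S_i,B_i)$ with $(K,\alpha)$-invariant shapes and a remainder of capacity less than $\alpha/2$.
Shrinking the bases, we may assume that they are clopen.
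By \eqref{eq:count} there is a finite $F$ such that, for every $\omega\in\Omega$, more than $(1-\alpha/2)|F|$ of the points of $F\omega$ lie in the levels.
Membership in the bases depends only on the coordinates $(l,g)$ with $l\le l_0$ and $g\in E$, for some $l_0$ and some finite $E\subset\Gamma$.

For each $l\le l_0$, take a $K_l$-coloring of $X$ with $p_l$ colors from Lemma \ref{lem:palette}.
Let $X_0$ be the closed set of points colored by all of them.
For $x\in X$, the colors of the points $gx\in X_0$ form a partial element of $\Omega$.
Since $p_l>|K_l|$, it extends greedily to some $\omega^x\in\Omega$.
The set
\[ V_i=\{x\mid Ex\subset X_0,\ \omega^x\in B_i\} \]
is closed and does not depend on the chosen extensions.
If $x\in gV_i$, then $\omega^x\in gB_i$.
So the sets $gV_i$ $(g\in S_i)$ are pairwise disjoint.

Put $E'=\bigcup_iES_i^{-1}F$.
If $E'x\subset X_0$, then more than $(1-\alpha/2)|F|$ of the points of $Fx$ lie in $\bigcup_iS_iV_i$.
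Hence
\[ \ocap\Bigl(X\setminus\bigcup_iS_iV_i\Bigr)\le\frac\alpha2+|E'|\,\ocap(X\setminus X_0). \]
The set $E'$ was fixed before the colorings were chosen, so we can make the right-hand side less than $\alpha$.
Replacing each $V_i$ by a small open neighborhood gives the required castle.
\end{proof}

\section{Optimality}\label{s:sharp}

We prove Theorem \ref{thm:sharp}.
The example is built from triods, as in \cite{LT}.
Our information on the band is of $L^2$ type, so we need an averaged form of the usual obstruction.
Let $\Lambda$ be the tree formed by three unit segments joined at a point $o$.

\begin{lemma}\label{lem:BU}
Let $1\le j\le N$ and $M\le2(N-j)+1$.
Every continuous map $\Lambda^N\to\R^M$ identifies two points that are at distance at least one in at least $j$ coordinates.
\end{lemma}

\begin{proof}
Divide the unit circle into three equal arcs.
Map each arc out along one leg of $\Lambda$ and back, at constant speed.
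Antipodal points then go to points at distance one.
Extend this map to $\theta:\mathbb C\to\Lambda$, conically inside the circle and constantly along rays outside it.

Let $E\subset\mathbb C^N$ consist of the values, at $N$ distinct points, of the polynomials of degree at most $N-j$.
Each nonzero vector in $E$ has at least $j$ nonzero coordinates.
So on a large sphere in $E$, every vector has at least $j$ coordinates of modulus at least one.
This sphere has dimension $2(N-j)+1$.
Apply the Borsuk--Ulam theorem to the composition of $\theta^N$ with the given map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $k$ as in the definition of a regular band, so that the closure $H$ of $L^2*k$ has dimension $w<2m$.
Let $\Pi$ be the projection onto $H$.
Take $w/2<m'<m$.

\textbf{Step 1: the system.}
Let $Y$ be a free zero dimensional system, and let $r>m$ be an integer.
Taking unions of levels of a clopen castle \cite[Theorem 3.13]{KS}, we find clopen sets $U_1,\dots,U_r\subset Y$ such that $\sum_l\mu(U_l)$ stays in a compact subinterval of $(m',m)$.
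Put
\[ X=\left\{(y,\tau)\in Y\times(\Lambda^r)^\Gamma\mid\tau_l(g)=o\text{ unless }gy\in U_l\right\}. \]
For sufficiently invariant $F$ and each $y$, the number of free coordinates $(g,l)$ with $g\in F$ lies between $m'|F|$ and $m|F|$.
Hence $\mdim(X)\le m$.

Suppose that $x\mapsto v_x$ embeds $X$ in $\mathcal B_1$.
By compactness there are a finite $K\subset\Gamma$ and $c>0$ such that
\begin{equation}\label{eq:gap}
\int_{K^{-1}D}|v_x-v_{x'}|^2\ge c
\end{equation}
whenever $\tau_l(e)$ and $\tau_l'(e)$ are at distance at least one for some $l$.
In this proof $|\cdot|$ on $\R^n$ is the Euclidean norm.

\textbf{Step 2: few degrees of freedom.}
Let $P_F$ be multiplication by the indicator function of $F^{-1}D$, and put $A_F=P_F\Pi P_F$.
Then $\Tr A_F=w|F|$.
Since $\Pi1_D$ is a Hilbert--Schmidt operator,
\[ \Tr(A_F-A_F^2)=\|(1-P_F)\Pi P_F\|_{\mathrm{HS}}^2=o(|F|). \]
Fix $\delta>0$, and let $E_F$ be spanned by the eigenvectors of $A_F$ with eigenvalue above $\delta$.
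Then $\dim E_F\le w|F|+o(|F|)$.
For $\zeta\in H$, the component of $P_F\zeta$ orthogonal to $E_F$ has norm at most $\sqrt\delta\,\|\zeta\|_2$.

Let $v$ be a difference of two elements of $\mathcal B_1$, and put $\zeta=(P_Fv)*k\in H$.
Then $\|\zeta\|_2^2\le C_1|F|$, where $C_1$ depends only on $k$, $D$ and $n$.
Since $v*k=v$ and $k$ is integrable, $\|P_F(v-\zeta)\|_2^2=o(|F|)$ uniformly in $v$.
Therefore
\begin{equation}\label{eq:small}
P_Fv\perp E_F\quad\Longrightarrow\quad\|P_Fv\|_2^2\le(C_1\delta+o(1))|F|.
\end{equation}

\textbf{Step 3: contradiction.}
Fix $\beta>0$ with $2(m'-\beta)>w$, and fix $y\in Y$.
The free coordinates over $F$ give a copy of $\Lambda^N$ in $X$, with $N\ge m'|F|$.
Apply Lemma \ref{lem:BU}, with $j=\lfloor\beta|F|\rfloor$, to the map sending $x$ to the projection of $P_Fv_x$ to $E_F$.
For sufficiently invariant $F$ we get points $x,x'$ that are at distance at least one in $j$ coordinates, and such that $v=v_x-v_{x'}$ satisfies $P_Fv\perp E_F$.

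These coordinates involve at least $j/r$ elements $g\in F$, and all but $o(|F|)$ of them satisfy $Kg\subset F$.
For each such $g$, inequality \eqref{eq:gap} applied to $gx$ and $gx'$ gives $\int_{(Kg)^{-1}D}|v|^2\ge c$.
Summing over $g$,
\[ \|P_Fv\|_2^2\ge\left(\frac{c\beta}{r|K|}-o(1)\right)|F|. \]
For small $\delta$ this contradicts \eqref{eq:small}.
\end{proof}

\section{Open problems}\label{s:open}

\begin{enumerate}
\item Does every free minimal action of an amenable group have URPC \cite{Nar24,GuL}?
A positive answer would make both Main Theorems unconditional for free minimal systems.
Section \ref{s:towers} uses nilpotency in Lemma \ref{lem:free} and in the passage from URP to URPC.

\item Does Corollary \ref{cor:PW} hold for flows of $G$, with $G$-equivariant embeddings and with mean dimension measured per unit volume?
This would require a continuous version of Theorem \ref{thm:nilp}.

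\item Is the set of maps $a$ in Main Theorem \ref{mt:filter} residual, as it is for the identity filter \cite{GuL}?
Our marker signal has to be loud, so the construction is not a small perturbation of a given $a$.
\end{enumerate}

\end{document}
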